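\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Solution of a Beaton--Brown problem on domination roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The domination polynomial of a graph counts its dominating sets by size.
Beaton and Brown asked which graph of order $n$ has the smallest real
domination root. On the basis of computations for $n\le 9$, they suggested
that it is the star, and that the star even has the root of largest modulus.
We prove both statements for every $n\ge2$. All domination roots of a graph
of order $n$ lie in the disk
\[
\{x\in\mathbb C:\ |x+1|\le r_n-1\},
\]
where $r_n\sim n/\ln n$ is the solution $r>1$ of $(r-1)^{n-1}=r^{n-2}$, and
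only the star has a root of modulus $r_n$. We also determine the supremum of
the moduli of domination roots of graphs of maximum degree at most $\Delta$,
up to an additive error that tends to zero. It equals
$\rho_\Delta+O(1/\ln\Delta)$, where $\rho_\Delta\sim\Delta/\ln\Delta$ is the
solution $r>1$ of $(r-1)^{\Delta-1}=2r^{\Delta-2}$. The best previous bounds
were linear in $n$ and in $\Delta$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph of order $n$. We write $N(v)$ and
$N[v]$ for the open and closed neighborhoods of a vertex $v$, and put
$N[S]=\bigcup_{v\in S}N[v]$. A set $S\subseteq V$ is \emph{dominating} if
$N[S]=V$. The \emph{domination polynomial} of $G$, introduced by Arocha and
Llano~\cite{AL}, is
\[
D(G,x)=\sum_{S\text{ dominating}}x^{|S|},
\]
and its zeros are the \emph{domination roots} of $G$.

The location of these roots has received much attention. Akbari, Alikhani,
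Oboudi and Peng~\cite{AAOP} studied graphs with few distinct domination
roots. Brown and Tufts~\cite{BT} proved that domination roots are dense in
$\mathbb C$, and Beaton and Brown~\cite{BB} proved that the real ones are
dense in $(-\infty,0]$. Any bound on their moduli must therefore depend on
the graph. Oboudi gave such a bound in terms of the order.

\begin{theorem}[\cite{Oboudi}]\label{thm:oboudi}
If $G$ has order $n$ and minimum degree $\delta$, then every domination root
of $G$ satisfies $|x+1|\le(2^n-1)^{1/(\delta+1)}$.
\end{theorem}

For graphs of maximum degree $\Delta$, Bencs, Csikv\'ari and
Regts~\cite{BCR} obtained the bound $|x|\le2^{\Delta+1}$. Galvin, McKinley,
Perkins, Sarantis and Tetali~\cite{GMPST} then found a nearly optimal
zero-free disk for independence polynomials of bounded degree hypergraphs,
and Bencs and Buys~\cite{BencsBuys} found the optimal one. As Omar~\cite{Omar}
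observed, applying the latter result to the hypergraph of closed
neighborhoods gives a linear bound.

\begin{theorem}[\cite{BencsBuys,Omar}]\label{thm:linear}
If $G$ has maximum degree $\Delta\ge1$, then every domination root of $G$
satisfies $|x|\le(\Delta+1)^{\Delta+1}/\Delta^{\Delta}<e(\Delta+1)$.
\end{theorem}

In the other direction, stars have large real roots. For $d\ge1$, the
function
\[
h_d(r)=r\left(1-\frac1r\right)^{d}
\]
increases strictly from $0$ to $\infty$ on $(1,\infty)$. For $n\ge2$ and
$\Delta\ge2$, define $r_n>1$ and $\rho_\Delta>1$ by
\begin{equation}\label{eq:radii}
h_{n-1}(r_n)=1,\qquad h_{\Delta-1}(\rho_\Delta)=2.
\end{equation}
Since $D(K_{1,n-1},x)=x(1+x)^{n-1}+x^{n-1}$, the number $-r_n$ is a
domination root of the star of order $n$. It is known that
$r_n\sim n/\ln n$; see~\cite{BB}. Beaton and Brown raised the following
problem in \cite[Section~3]{BB}, where they reported that the star is
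extremal in both senses for all $n\le9$.

\begin{question}[\cite{BB}]\label{q:BB}
Which graph of order $n$ has the smallest real domination root? Is it the
star, and does the star also have the domination root of largest modulus?
\end{question}

The disk of Bencs and Buys is optimal for hypergraphs of given maximum
degree, so that parameter alone cannot produce the missing logarithm. We
work instead with the inclusion--exclusion expansion of $D(G,x)$ in powers
of $1/(1+x)$. After a cancellation, the surviving terms are bounded in
modulus by the corresponding terms for the star. This answers
Question~\ref{q:BB} and identifies the extremal graph uniquely.

\begin{theorem}\label{thm:order}
Let $G$ be a graph of order $n\ge2$. Every domination root of $G$ lies in the
disk
\[
\{x\in\mathbb C:\ |x+1|\le r_n-1\},
\]
and hence has modulus at most $r_n$. Moreover, $G$ has a domination root of
modulus $r_n$ if and only if $G\cong K_{1,n-1}$, and the only such root is
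$-r_n$.
\end{theorem}

When only the degrees are bounded, the expansion has arbitrarily many terms
and a direct estimate is no longer possible. We then delete one vertex at a
time and compare certain local sums with the polynomial of the remaining
instance. Let $R(\Delta)$ be the supremum of the moduli of the domination
roots of all graphs of maximum degree at most $\Delta$.

\begin{theorem}\label{thm:degree}
For every $\Delta\ge3$,
\[
\rho_\Delta\le R(\Delta)\le\rho_{\Delta+2}.
\]
Consequently,
\[
R(\Delta)=\rho_\Delta+O\!\left(\frac1{\ln\Delta}\right)
=(1+o(1))\frac{\Delta}{\ln\Delta}
\qquad(\Delta\to\infty).
\]
\end{theorem}

For example, $35<R(100)<35.6$, whereas the bound in
Theorem~\ref{thm:linear} exceeds $273$. The lower bound comes from real
roots of trees. It shows that $K_{1,\Delta}$ is not extremal among graphs of
maximum degree $\Delta\ge3$.

Section~2 contains the expansion and the elementary estimates that we need.
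Theorem~\ref{thm:order} is proved in Section~3, by way of a sharp result for
arbitrary set systems. Section~4 gives the upper bound in
Theorem~\ref{thm:degree}, and Section~5 gives the lower bound and the
asymptotics. We close with two further consequences and a question.

\section{Preliminaries}

Let $\mathcal E=(e_1,\dots,e_m)$ be a sequence of nonempty subsets of an
$n$-element set $V$. Write $[m]=\{1,\dots,m\}$ and
$e(A)=\bigcup_{i\in A}e_i$ for $A\subseteq[m]$. Define
\[
T(\mathcal E,x)=\sum_{\substack{W\subseteq V\\ W\cap e_i\ne\emptyset\text{ for all }i}}x^{|W|},
\qquad
Q_{\mathcal E}(p)=\sum_{A\subseteq[m]}(-1)^{|A|}p^{|e(A)|}.
\]
The subsets of $V$ that avoid $e(A)$ have generating function
$(1+x)^{n-|e(A)|}$. Inclusion--exclusion therefore gives
\begin{equation}\label{eq:IE}
T(\mathcal E,x)=(1+x)^n\,Q_{\mathcal E}\!\left(\frac1{1+x}\right)
\qquad(x\ne-1).
\end{equation}
If $\mathcal E$ lists the closed neighborhoods of $G$, then
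$T(\mathcal E,x)=D(G,x)$. In this case \eqref{eq:IE} is a formula of Dohmen
and Tittmann~\cite{DT}.

It is convenient to express the radii in the variable $t=1/(r-1)$, for which
\begin{equation}\label{eq:ht}
h_d(r)=\frac1{t(1+t)^{d-1}}.
\end{equation}
In particular, $\tau_n=1/(r_n-1)$ satisfies $\tau_n(1+\tau_n)^{n-2}=1$, and
hence
\begin{equation}\label{eq:tau}
\tau_n\bigl((1+\tau_n)^{n-1}-1\bigr)=1.
\end{equation}
Since $h_{d+1}<h_d$, both sequences in \eqref{eq:radii} are strictly
increasing. As $r_2=2$, we have $\tau_2=1$ and $\tau_n<1$ for $n\ge3$.

Our first lemma discards the terms in which some set contributes no new
element. Cancellations of this kind underlie Lyubeznik's resolution of a
monomial ideal~\cite{Lyubeznik} and the broken neighborhood theorem
of~\cite{DT}. We prove the form that we use.

\begin{lemma}\label{lem:cancel}
Let $e_1,\dots,e_m$ and $J$ be subsets of $V$. There is a family
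$\mathcal L$ of subsets of $[m]$ with the following properties.
\begin{enumerate}
\item[(1)] For every function $f:2^V\to\mathbb C$,
\[
\sum_{A\subseteq[m]}(-1)^{|A|}f(J\cup e(A))
=\sum_{A\in\mathcal L}(-1)^{|A|}f(J\cup e(A)).
\]
\item[(2)] If $A\in\mathcal L$ and $i\in A$, then
$e_i\not\subseteq J\cup e(\{j\in A:j<i\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, take $\mathcal L=\{\emptyset\}$.
Let $m\ge1$. If $e_1\subseteq J$, then the terms indexed by $A$ and
$A\cup\{1\}$ cancel for each $A\subseteq\{2,\dots,m\}$, and we take
$\mathcal L$ to be empty.

Otherwise, apply the induction hypothesis to $e_2,\dots,e_m$ twice, first
with $J$ and then with $J\cup e_1$. This gives families $\mathcal L_0$ and
$\mathcal L_1$ of subsets of $\{2,\dots,m\}$. Put
\[
\mathcal L=\mathcal L_0\cup\{A\cup\{1\}:A\in\mathcal L_1\}.
\]
Splitting the sum according to whether $1\in A$ proves (1). Property (2)
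follows from $e_1\not\subseteq J$ and the same property of $\mathcal L_0$
and $\mathcal L_1$.
\end{proof}

\begin{lemma}\label{lem:majorant}
Suppose that $|e_i|\ge k\ge1$ for all $i$, and let $0<|p|=t\le1$. Then
\[
|Q_{\mathcal E}(p)-1|\le t^{k-1}\bigl((1+t)^m-1\bigr).
\]
If $t<1$ and equality holds, then $|e(A)|=k+|A|-1$ for every nonempty
$A\subseteq[m]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cancel} with $J=\emptyset$, taking $f(\emptyset)=0$ and
$f(U)=p^{|U|}$ for $U\ne\emptyset$. We obtain
\[
Q_{\mathcal E}(p)-1=\sum_{\emptyset\ne A\in\mathcal L}(-1)^{|A|}p^{|e(A)|}.
\]
For nonempty $A\in\mathcal L$, the first set indexed by $A$ has at least $k$
elements, and each later one contributes a new element. Thus
$|e(A)|\ge k+|A|-1$, and
\[
|Q_{\mathcal E}(p)-1|
\le\sum_{\emptyset\ne A\in\mathcal L}t^{|e(A)|}
\le\sum_{\emptyset\ne A\subseteq[m]}t^{k+|A|-1}
=t^{k-1}\bigl((1+t)^m-1\bigr).
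\]
If $t<1$, then equality in the second inequality requires that every
nonempty $A$ belong to $\mathcal L$ and satisfy $|e(A)|=k+|A|-1$.
\end{proof}

The last lemma of this section collects the numerical facts used in
Section~4.

\begin{lemma}\label{lem:numerical}
Let $\Delta\ge3$, let $t>0$ satisfy $t(1+t)^\Delta=1/2$, and put
$y=1/(1+4t)$. Then $t\le y$, $y+t\le1$, and
\begin{equation}\label{eq:convex}
(1+t)^j+(y+t)^j\le(1+t)^{\Delta+1}\qquad(0\le j\le\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Since $0.26\cdot1.26^3>1/2$, we have $t<0.26$. Hence $t(1+4t)<1$, which
gives $t\le y$. The inequality $(y+t)(1+t)\le1$ is equivalent to
$5t+4t^2\le2$, and so it also holds. In particular, $y+t\le1$.

We claim that $(y+t)^\Delta\le1/2$. If $t\le1/4$, then
\[
(y+t)^\Delta\le(1+t)^{-\Delta}=2t\le\tfrac12.
\]
If $t>1/4$, then $y<1/2$, and so $(y+t)^\Delta<0.76^3<1/2$.

The left side of \eqref{eq:convex} is convex in $j$, so it is enough to
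check the two endpoints. For $j=0$, we have
$(1+t)^{\Delta+1}=(1+t)/(2t)\ge2$ because $t\le1/3$. For $j=\Delta$, the
claim gives
\[
(1+t)^\Delta+(y+t)^\Delta\le(1+t)^\Delta+\tfrac12=(1+t)^{\Delta+1}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}

We first show that the star is extremal among all systems of $m$ sets.

\begin{theorem}\label{thm:sets}
Let $\mathcal E=(e_1,\dots,e_m)$, where $m\ge1$ and $|e_i|\ge2$ for all $i$.
Every zero of $T(\mathcal E,x)$ satisfies $|x+1|\le r_{m+1}-1$. If $m\ge2$,
then $T(\mathcal E,x)$ has a zero of modulus $r_{m+1}$ if and only if
$e_1,\dots,e_m$ are distinct two-element sets with a common element.
\end{theorem}

\begin{proof}
Write $r=r_{m+1}$ and $\tau=\tau_{m+1}$. Suppose that $|x+1|>r-1$, and put
$p=1/(1+x)$. Then $|p|<\tau\le1$. By Lemma~\ref{lem:majorant} with $k=2$
and by \eqref{eq:tau},
\[
|Q_{\mathcal E}(p)-1|<\tau\bigl((1+\tau)^m-1\bigr)=1.
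\]
Hence $T(\mathcal E,x)\ne0$ by \eqref{eq:IE}.

Now let $m\ge2$, so that $\tau<1$. The disk $|x+1|\le r-1$ meets the circle
$|x|=r$ only at $-r$. Thus there is a zero of modulus $r$ if and only if
$Q_{\mathcal E}(-\tau)=0$. In that case equality holds in
Lemma~\ref{lem:majorant}, and $|e(A)|=|A|+1$ for all nonempty $A$. Taking
$|A|=1$ and $|A|=2$ shows that the sets $e_i$ are distinct pairs, any two of
which meet. Taking $|A|=3$ shows that no three of them form a triangle.
They therefore have a common element.

Conversely, such a system has $Q_{\mathcal E}(p)=1+p((1-p)^m-1)$, which
vanishes at $p=-\tau$ by \eqref{eq:tau}.
\end{proof}

A graph of order $n$ has $n$ closed neighborhoods, one more than
Theorem~\ref{thm:sets} allows if we are to reach the radius $r_n$. We show
that either one of them is redundant or all of them are large.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We already know that $-r_n$ is a root of the star, and that it is the only
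point of modulus $r_n$ in the stated disk. It remains to prove that all
roots lie in this disk and that no other graph has $-r_n$ as a root.

We use induction on $n$. The two graphs of order $2$ have domination
polynomials $x^2$ and $x(x+2)$, and $r_2=2$. So the theorem holds for $n=2$.

Let $n\ge3$. If $G$ has an isolated vertex $v$, then $D(G,x)=xD(G-v,x)$. By
induction, all roots satisfy $|x+1|\le r_{n-1}-1<r_n-1$. We may therefore
assume that $G$ has no isolated vertex.

\smallskip
\noindent\emph{Case 1: $N[w]\subseteq N[v]$ for some distinct vertices $v$
and $w$.}
Every set that meets $N[w]$ also meets $N[v]$. Hence
$D(G,x)=T(\mathcal E,x)$, where $\mathcal E$ lists the $n-1$ sets $N[u]$
with $u\ne v$. Theorem~\ref{thm:sets} shows that all roots lie in the
required disk.

If $-r_n$ is a root, then these $n-1$ sets are distinct and have size two.
So every vertex other than $v$ is a leaf. No two of these leaves are
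adjacent, since adjacent leaves have the same closed neighborhood. Thus all
of them are adjacent to $v$, and $G\cong K_{1,n-1}$.

\smallskip
\noindent\emph{Case 2: no such vertices exist.}
Then $G$ has no leaf and is not a triangle. So every closed neighborhood has
at least three elements, and $n\ge4$. Write $\tau=\tau_n$. Since
$\tau(1+\tau)^{n-2}=1$ and $\frac12\left(\frac32\right)^2>1$, we have
$\tau<1/2$.

Let $\mathcal E$ list all $n$ closed neighborhoods. For $0<|p|\le\tau$,
Lemma~\ref{lem:majorant} with $k=3$ gives
\[
|Q_{\mathcal E}(p)-1|\le\tau^2\bigl((1+\tau)^n-1\bigr)
=\tau(1+\tau)^2-\tau^2=\tau+\tau^2+\tau^3<1.
\]
By \eqref{eq:IE}, every domination root of $G$ satisfies $|x+1|<r_n-1$.
\end{proof}

\section{An upper bound in terms of the maximum degree}

Throughout this section, $G$ has maximum degree at most $\Delta$, where
$\Delta\ge3$. The numbers $t$ and $y$ are those of
Lemma~\ref{lem:numerical}, and $p$ is a complex number with $|p|\le t$. By
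\eqref{eq:ht}, we have $1/t=\rho_{\Delta+2}-1$.

Induction on ratios under vertex deletion is a standard route to zero-free
disks; see Shearer~\cite{Shearer}, Scott and Sokal~\cite{SS}, and, for
hypergraphs, \cite{GMPST}. The particular feature of the induction below is
a system of three weights that records the position of a vertex relative to
the deleted ones.

For $X\subseteq V$, call a vertex \emph{$X$-active} if it lies outside
$N[X]$. For $J\subseteq V\setminus X$, define
\[
M(X,J)=\sum_{S\subseteq V\setminus N[X]}(-1)^{|S|}p^{|N[S]\cup J|},
\qquad Q(X)=M(X,\emptyset).
\]
For real $p\in(0,1)$ these sums have a simple meaning. Enlarge $X$ by adding
each other vertex independently with probability $1-p$. Then $M(X,J)$ is the
probability that the resulting set is dominating and avoids $J$.

Call $u\in J$ \emph{sealed} for $(X,J)$ if $u\in N[X]$ and
$N(u)\subseteq X\cup J$. For $u\in J$, put
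\[
w_{X,J}(u)=
\begin{cases}
1,&\text{if $u$ is $X$-active},\\
t,&\text{if $u$ is sealed for $(X,J)$},\\
y,&\text{otherwise},
\end{cases}
\]
and let $w(X,J)=\prod_{u\in J}w_{X,J}(u)$. Recall that $t\le y\le1$.

Fix $c\in V\setminus X$, and write
\[
X'=X\cup\{c\},\qquad C=N[c]\setminus N[X].
\]
For $A\subseteq C$ and $c\in J\subseteq V\setminus X$, let
\[
J_A=(J\cup N[A])\setminus\{c\}.
\]
The vertices of $A$ are $X$-active, so $J_A\subseteq V\setminus X'$.

Every $S\subseteq V\setminus N[X]$ is uniquely of the form $A\cup S'$ with
$A\subseteq C$ and $S'\subseteq V\setminus N[X']$. Here $c\notin N[S']$,
while $c\in N[A]$ exactly when $A\ne\emptyset$. It follows that
\begin{align}
M(X,J)&=p\sum_{A\subseteq C}(-1)^{|A|}M(X',J_A)\qquad(c\in J),\label{eq:recM}\\
Q(X)&=Q(X')+p\sum_{\emptyset\ne A\subseteq C}(-1)^{|A|}
M\bigl(X',N[A]\setminus\{c\}\bigr).\label{eq:recQ}
\end{align}
We first estimate the total weight of the terms in these recurrences. Set
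\[
\varphi=
\begin{cases}
(1+t)^{\Delta+1},&\text{if $c$ is $X$-active},\\
(1+t)^{\Delta-1},&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lem:weights}
If $c\in J\subseteq V\setminus X$, then
\[
\sum_{A\subseteq C}w(X',J_A)\le\varphi\prod_{u\in J\setminus\{c\}}w_{X,J}(u).
\]
\end{lemma}

\begin{proof}
Denote the product on the right by $\Pi$. Let $U=C\setminus\{c\}$ be the set
of $X$-active neighbors of $c$, and let $j=|U\setminus J|$. The vertices of
$U\cap J$ have weight $1$ for $(X,J)$, so $\Pi$ is also the product of
$w_{X,J}(u)$ over $u\in J\setminus(U\cup\{c\})$.

Fix $A\subseteq C$. Since $N[X]\subseteq N[X']$ and
$X\cup J\subseteq X'\cup J_A$, no vertex of $J\setminus\{c\}$ gains weight
when $(X,J)$ is replaced by $(X',J_A)$. Hence the vertices of
$J\setminus(U\cup\{c\})$ contribute at most $\Pi$ to $w(X',J_A)$. The
vertices of $J_A\setminus(J\cup U)$ contribute at most $1$.

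It remains to consider $u\in U$. Such a vertex is adjacent to $c$, so it is
not $X'$-active. There are three possibilities.
\begin{itemize}
\item If $u\in A$, then $u\in J_A$ and $N(u)\subseteq X'\cup J_A$. So $u$ is
sealed for $(X',J_A)$ and contributes $t$.
\item If $u\notin A$, and either $u\in J$ or $c\in A$, then $u\in J_A$, and
$u$ contributes at most $y$.
\item In the remaining case, $u$ contributes at most $1$.
\end{itemize}
Summing over the choices of $A\cap U$ and using $y+t\le1$, we obtain
\begin{align*}
\sum_{A:\,c\notin A}w(X',J_A)&\le\Pi\,(y+t)^{|U\cap J|}(1+t)^j\le\Pi\,(1+t)^j,\\
\sum_{A:\,c\in A}w(X',J_A)&\le\Pi\,(y+t)^{|U|}\le\Pi\,(y+t)^j.
\end{align*}
If $c$ is $X$-active, then $j\le\Delta$, and the result follows from
\eqref{eq:convex}. Otherwise $c\notin C$, so the second sum is empty. In
this case $c$ has a neighbor in $X$, so $j\le\Delta-1$, and the result
follows again.
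\end{proof}

We can now carry out the induction.

\begin{lemma}\label{lem:comparison}
For every $X\subseteq V$, we have $Q(X)\ne0$ and
\[
|M(X,J)|\le w(X,J)\,|Q(X)|\qquad\text{for all }J\subseteq V\setminus X.
\]
\end{lemma}

\begin{proof}
We use induction on $|V\setminus X|$. If $X=V$, then $J=\emptyset$ and
$Q(X)=1$. Let $X\ne V$.

Take any $c\in V\setminus X$, with $X'$, $C$ and $\varphi$ as above. Apply
Lemma~\ref{lem:weights} with $J=\{c\}$. The term $A=\emptyset$ equals $1$,
so the other terms sum to at most $\varphi-1$. By \eqref{eq:recQ} and the
induction hypothesis,
\begin{equation}\label{eq:lowerQ}
|Q(X)|\ge(1+t-t\varphi)\,|Q(X')|.
\end{equation}
Since $t\varphi\le t(1+t)^{\Delta+1}=(1+t)/2$, the right side is positive.
Thus $Q(X)\ne0$.

Now let $J\subseteq V\setminus X$. Suppose first that every vertex of $J$ is
sealed. Then $N[J]\subseteq X\cup J\subseteq N[X]$, so $N[S]$ is disjoint
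from $J$ for every $S\subseteq V\setminus N[X]$. Hence
$M(X,J)=p^{|J|}Q(X)$, and the required bound holds because
$w(X,J)=t^{|J|}$.

Otherwise, choose $c$ to be a vertex of $J$ that is not sealed. By
\eqref{eq:recM}, the induction hypothesis, Lemma~\ref{lem:weights} and
\eqref{eq:lowerQ},
\[
|M(X,J)|\le\frac{t\varphi}{1+t-t\varphi}\,|Q(X)|
\prod_{u\in J\setminus\{c\}}w_{X,J}(u).
\]
If $c$ is $X$-active, then $t\varphi=(1+t)/2$, and the fraction equals
$1=w_{X,J}(c)$. If not, then $t\varphi=1/(2(1+t))$, and the fraction equals
\[
\frac1{2(1+t)^2-1}=\frac1{1+4t+2t^2}\le y=w_{X,J}(c).
\]
In both cases the bound follows.
\end{proof}

Taking $X=\emptyset$ and using \eqref{eq:IE}, we see that $D(G,x)\ne0$
whenever $|x+1|\ge1/t$. We have proved the following.

\begin{theorem}\label{thm:upper}
If $\Delta\ge3$ and $G$ has maximum degree at most $\Delta$, then every
domination root of $G$ satisfies $|x+1|<\rho_{\Delta+2}-1$.
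\end{theorem}

\section{A lower bound and sharpness results}

Fix $\Delta\ge3$, and write $d=\Delta-1$ and $\rho=\rho_\Delta$. We define
rooted trees $T_0,T_1,\dots$ as follows. The tree $T_0$ is $K_{1,d}$, rooted
at its center. The root of $T_{k+1}$ has $d$ children. One child is a leaf,
and each of the other $d-1$ children is joined to the roots of two new
copies of $T_k$. All these trees have maximum degree at most $\Delta$.

\begin{theorem}\label{thm:lower}
For every $r_0\in(1,\rho)$, some $T_k$ has a domination root in the interval
$[-\rho,-r_0]$.
\end{theorem}

\begin{proof}
Write $D_k=D(T_k,x)=a_k+b_k$, where $a_k$ counts the dominating sets that
contain the root and $b_k$ counts those that do not. Then $a_0=x(1+x)^d$ and
$b_0=x^d$.

The root of $T_k$ is adjacent to a leaf, so every dominating set of
$T_{k+1}$ restricts to a dominating set of each copy of $T_k$. If the root
of $T_{k+1}$ is chosen, then its children may be chosen freely. If it is
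not, then its leaf must be chosen, and each other child must either be
chosen or have a chosen child. Therefore
\begin{equation}\label{eq:tree}
a_{k+1}=x(1+x)\bigl((1+x)D_k^2\bigr)^{d-1},\qquad
b_{k+1}=x\bigl((1+x)D_k^2-b_k^2\bigr)^{d-1}.
\end{equation}

Suppose that no $D_k$ vanishes on $[-\rho,-r_0]$. For $r\in[r_0,\rho]$,
define continuous real functions
\[
z_{-1}(r)=1,\qquad z_k(r)=-\frac{b_k(-r)}{D_k(-r)}\quad(k\ge0),
\]
and put
\[
g_r(z)=\frac{(r-1)^d}{(r-1+z^2)^{d-1}}.
\]
The formulas for $a_0$ and $b_0$, together with \eqref{eq:tree}, show that
$b_{k+1}(-r)\ne0$ and $a_{k+1}(-r)/b_{k+1}(-r)=-g_r(z_k(r))$ for all
$k\ge-1$. Hence $z_{k+1}(r)\ne0$ and
\begin{equation}\label{eq:iteration}
1+\frac1{z_{k+1}(r)}=g_r\bigl(z_k(r)\bigr)\qquad(k\ge-1).
\end{equation}
Since $g_\rho(1)=h_d(\rho)=2$, we have $z_k(\rho)=1$ for all $k$. By
continuity, every $z_k$ is positive on $[r_0,\rho]$.

Bernoulli's inequality gives
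\[
h_d\bigl(4(d-1)\bigr)\ge4(d-1)-d\ge2,
\]
so $r_0<\rho\le4(d-1)$. For $z\ge1$, a second application gives
\[
\left(1+\frac{z^2-1}{r_0}\right)^{d-1}\ge1+\frac{z^2-1}4
\ge1+\frac{z-1}{z+1}=\frac{2z}{z+1}.
\]
Put $\theta=h_d(r_0)/2<1$. Then, for $z\ge1$,
\[
g_{r_0}(z)=2\theta\left(1+\frac{z^2-1}{r_0}\right)^{-(d-1)}
\le\theta\left(1+\frac1z\right).
\]
Using \eqref{eq:iteration} and the positivity of $z_k(r_0)$, we obtain by
induction that $z_k(r_0)\ge1$ and
\[
1+\frac1{z_k(r_0)}\le2\theta^{k+1}\qquad(k\ge-1).
\]
The left side exceeds $1$ and the right side tends to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Theorems~\ref{thm:upper} and~\ref{thm:lower} give
$\rho_\Delta\le R(\Delta)\le\rho_{\Delta+2}$. For the asymptotics, note that
$\rho_\Delta>2$, because $h_{\Delta-1}(2)<2$. For $r>2$, put
\[
\kappa(r)=\frac1{\ln(r/(r-1))},\qquad L(r)=\kappa(r)\ln\frac r2.
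\]
By \eqref{eq:radii}, $L(\rho_\Delta)=\Delta-1$. Thus $\rho_\Delta\to\infty$,
and $L(r)\sim r\ln r$ gives $\rho_\Delta\sim\Delta/\ln\Delta$.

Since $\kappa(r)\ge r-1$, we have
\[
\kappa'(r)=\frac{\kappa(r)^2}{r(r-1)}\ge\frac12,
\qquad\text{and hence}\qquad
L'(r)\ge\frac12\ln\frac r2.
\]
As $L(\rho_{\Delta+2})-L(\rho_\Delta)=2$, the mean value theorem yields
\[
\rho_{\Delta+2}-\rho_\Delta\le\frac4{\ln(\rho_\Delta/2)}
=O\!\left(\frac1{\ln\Delta}\right).\qedhere
\]
\end{proof}

Finally, $h_\Delta(\rho_\Delta)=2(1-1/\rho_\Delta)>1$, so
$\rho_\Delta>r_{\Delta+1}$. Thus, for every $\Delta\ge3$, some tree of
maximum degree at most $\Delta$ has a domination root of larger modulus than
every root of $K_{1,\Delta}$.

\section{Concluding remarks}

The results of Sections~2 and~3 have two further consequences. First, let
$G$ have order $n$ and minimum degree $\delta$, and let $s\in(0,1]$ satisfy
$s^\delta((1+s)^n-1)=1$. Lemma~\ref{lem:majorant} with $k=\delta+1$ shows
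that every domination root satisfies $|x+1|\le1/s$. Convexity gives
$(1+s)^n-1\le s(2^n-1)$, so this bound implies Theorem~\ref{thm:oboudi}.

Second, if $G$ has no isolated vertex and $\mathcal E$ lists its open
neighborhoods, then $T(\mathcal E,x)$ is the total domination polynomial of
$G$. If some set of $\mathcal E$ is a singleton $\{v\}$, we may extract a
factor $x$ and delete $v$ together with all sets containing it. This leaves
the other sets unchanged. After all singletons are removed, either no set
remains and the only possible roots are $0$ and $-1$, or
Theorem~\ref{thm:sets} applies with $m\le n$. Hence every total domination
root of a graph of order $n$ satisfies $|x+1|\le r_{n+1}-1$.

Theorem~\ref{thm:order} is exact for every order, but
Theorem~\ref{thm:degree} leaves a gap of size $O(1/\ln\Delta)$. Our proof
loses information by estimating separately the terms with $c\in A$ in
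Lemma~\ref{lem:weights}, and closing the gap seems to require cancellation
among these terms.

\begin{question}
Is $R(\Delta)=\rho_\Delta$ for all sufficiently large $\Delta$?
\end{question}

\end{document}
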